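\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rec}[equation]{Recollection}

\newcommand{\nc}{\newcommand}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\proj}{proj}
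\nc{\cA}{\mathcal{A}}\nc{\cB}{\mathcal{B}}\nc{\cC}{\mathcal{C}}
\nc{\cE}{\mathcal{E}}\nc{\cF}{\mathcal{F}}\nc{\cM}{\mathcal{M}}
\nc{\cP}{\mathcal{P}}\nc{\cS}{\mathcal{S}}\nc{\cT}{\mathcal{T}}
\nc{\GG}{\mathbb{G}}\nc{\bbZ}{\mathbb{Z}}\nc{\bbQ}{\mathbb{Q}}\nc{\kk}{\Bbbk}
\nc{\gpd}{\mathsf{gpd}}\nc{\gpdf}{\mathsf{gpd}^{\mathsf{f}}}
\nc{\MACK}{\mathsf{Mack}}\nc{\RES}{\mathsf{Res}}\nc{\CONJ}{\mathsf{Conj}}
\nc{\Alp}{\cA_{\oplus}}\nc{\Aup}{\cA^{\oplus}}\nc{\Bup}{\cB^{\oplus}}
\nc{\wpr}{\mathrm{wp}}\nc{\id}{\mathrm{id}}\nc{\Id}{\mathrm{Id}}
\nc{\eps}{\varepsilon}\nc{\into}{\rightarrowtail}\nc{\isoto}{\overset{\sim}{\to}}
\nc{\leta}{{}^{\ell}\eta}\nc{\leps}{{}^{\ell}\eps}
\nc{\reta}{{}^{r}\eta}\nc{\reps}{{}^{r}\eps}

\begin{document}

\title{Brauer quotients and mackeyfication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the left mackeyfication of Balmer and Mutlu is right biadjoint to a Brauer quotient of Mackey 2-functors. The unit extends their mark transformation to all Mackey 2-functors. It is always conservative, with nilpotent kernel. For faithful group homomorphisms we determine exactly when it is fully faithful and when it is an equivalence up to retracts, and we classify the idempotent-complete Mackey 2-functors for which it is fully faithful. In the remaining cases we describe the gluing data that it forgets, and we split the Grothendieck group of the idempotent-completed right mackeyfication. Group orders are not assumed invertible.
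\end{abstract}

\maketitle
\tableofcontents

\begin{center}\textsc{Preamble}\end{center}

Boltje's canonical induction~\cite{Bol98} rests on two Mackey functors $A_+$ and $A^+$ and on a mark homomorphism between them, which is bijective once group orders are inverted. Balmer and Mutlu~\cite{BM26} have lifted both constructions, and the mark homomorphism, from abelian groups to additive categories. They observe that the resulting mark transformation can fail to be an equivalence. The purpose of this paper is to measure that failure, with arbitrary coefficients.

We take the constructions of~\cite{BM26} as given. Everything that we use from there is recalled in Section~\ref{sec:basics}.

\section{Introduction}

Let $\GG$ be the 2-category of finite groupoids, or its variant with only faithful functors, or the variant of groupoids faithfully embedded in a fixed finite group. There are forgetful 2-functors
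\[
\MACK\longrightarrow\RES\longrightarrow\CONJ
\]
between the 2-categories of Mackey, restriction and conjugation 2-functors on~$\GG$. The main results of~\cite{BM26} say that the first has a left biadjoint $\cA\mapsto\Alp$, that the second has a right biadjoint $\cB\mapsto\Bup$, and that $\Bup$ is in fact Mackey. Together these yield the mark transformation $\mu_\cA\colon\Alp\to\Aup$.

In that picture $\Bup$ has no universal property among Mackey 2-functors. We begin by supplying one. The \emph{Brauer quotient} $\Phi\cM$ of a Mackey 2-functor~$\cM$ is the conjugation 2-functor whose value at a group~$G$ is the additive quotient of $\cM(G)$ by the objects induced from proper subgroups.

\begin{Thm}[Theorem~\ref{Thm:biadj} and Corollary~\ref{Cor:Phi-Alp}]\label{Thm:A}
The Brauer quotient is left biadjoint to $(-)^\oplus\colon\CONJ\to\MACK$. Its unit is a morphism of Mackey 2-functors
\[
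\beta_\cM\colon\cM\longrightarrow(\Phi\cM)^\oplus .
\]
For every restriction 2-functor $\cA$ there is an equivalence $\Phi(\Alp)\simeq\cA$, under which $\beta_{\Alp}$ becomes $\mu_\cA$.
\end{Thm}

So every Mackey 2-functor has a mark transformation, and whatever we prove about $\beta$ holds for~$\mu$. For the rest of the introduction the morphisms of $\GG$ are faithful; see Remark~\ref{Rem:nonfaithful} for the other case. For a group~$G$, the target of the mark transformation is then a product over conjugacy classes of subgroups,
\[
\Bup(G)\simeq\prod_{(H)}\cB(H)^{W_G(H)},
\]
of the categories of equivariant objects under the Weyl groups $W_G(H)=N_G(H)/H$. Let $\nu(G)$ be the largest exponent in the prime factorization of~$|G|$, with $\nu(1)=0$.

\begin{Thm}[Theorem~\ref{Thm:mark}]\label{Thm:B}
For every Mackey 2-functor $\cM$ and every group~$G$, the functor $\beta_G\colon\cM(G)\to(\Phi\cM)^\oplus(G)$ reflects isomorphisms. Any composite of $\nu(G)+1$ morphisms in its kernel is zero. On each Hom group its kernel and cokernel are killed by~$|G|$.
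\end{Thm}

Both bounds are attained (Example~\ref{Exa:sharp}). Next we ask when nothing is lost. Call an equivariant object \emph{weakly projective} if its identity is a norm $\sum_{w}{}^wb$, and write $\Bup_{\wpr}(G)$ for the objects of $\Bup(G)$ with weakly projective components. An \emph{equivalence up to retracts} is a functor that becomes an equivalence after idempotent completion~$(-)^\natural$.

\begin{Thm}[Theorems~\ref{Thm:criterion} and~\ref{Thm:prime}]\label{Thm:C}
For a restriction 2-functor $\cA$ and a group $G$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The mark transformation $\mu_{\cA,G}\colon\Alp(G)\to\Aup(G)$ is full.
\item It induces an equivalence $\Alp(G)^\natural\simeq\Aup_{\wpr}(G)^\natural$.
\item Whenever $L\lhd H\le G$ has prime index and $x\in\cA(H)$, the identity of $\Res^H_Lx$ is a norm for~$H/L$.
\end{enumerate}
Moreover, $\mu_{\cA,G}$ is an equivalence up to retracts if and only if $\Aup_{\wpr}(G)=\Aup(G)$.
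\end{Thm}

The last condition holds if $|G|$ is invertible in~$\cA$, but both conditions also occur in modular situations (Examples~\ref{Exa:proj} and~\ref{Exa:Galois}). Call a Mackey 2-functor \emph{split} if its values are idempotent-complete and its mark transformation is fully faithful. These can be classified over~$\bbZ$.

\begin{Thm}[Theorem~\ref{Thm:classification}]\label{Thm:D}
The 2-functors $\Phi$ and $(-)^\oplus_{\wpr}$ are inverse biequivalences between split Mackey 2-functors and idempotent-complete conjugation 2-functors.
\end{Thm}

In particular, an idempotent-complete $\bbQ$-linear Mackey 2-functor is determined by its Brauer quotient. We also obtain a categorical form of Boltje's criterion for canonical induction (Corollary~\ref{Cor:canonical}).

If the mark transformation is not full, the factors of the above product have to be glued. Theorem~\ref{Thm:gluing} does this for any~$\cM$: one conjugacy class at a time, $\cM(G)$ is built by pullback over categories of Tate cohomology, up to retracts and a square-zero ideal at each step. For $\cM=\Alp$ the gluing leaves no trace on~$K_0$.

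\begin{Thm}[Theorem~\ref{Thm:K0}]\label{Thm:E}
For every restriction 2-functor $\cA$ with essentially small values and every group~$G$, there is an isomorphism
\[
K_0\big(\Alp(G)^\natural\big)\cong\bigoplus_{(H)}K_0\Big(\big(\cA(H)^{W_G(H)}_{\wpr}\big)^\natural\Big).
\]
\end{Thm}

For constant $\cA$, this says that $K_0$ of finitely generated projective Mackey functors for~$G$, over any commutative ring~$\kk$, is $\bigoplus_{(H)}K_0(\kk W_G(H))$. Greenlees~\cite{Gre92} has such a splitting for $G=C_p$ over~$\bbZ$. Chan and Wisdom~\cite[Introduction]{CW25} ask about a splitting of $K$-theory for $G=C_{p^n}$. We settle degree zero, for all finite groups, and make no claim about higher $K$-groups.

Our methods have well-known ancestors for ordinary Mackey functors. The model for $\beta$ is Th\'evenaz's morphism to the twin functor~\cite{The88}, where nilpotence of the kernel for Green functors also appears. The last assertion of Theorem~\ref{Thm:B} is the M\"obius inversion of \cite{The88,Bol98}, applied to the Hom Mackey functors of~\cite{BD24}. The rational case of Theorem~\ref{Thm:D} categorifies the splitting of Th\'evenaz--Webb~\cite{TW95} and Greenlees--May~\cite{GM95}. Weak projectivity is Higman's criterion~\cite{Hig54}. The gluing square imitates the Tate square of~\cite{GM95} and Milnor patching~\cite{Mil71}. Quotients of Mackey 2-functors by induced objects were used in~\cite{BD21} for the Green correspondence.

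The closest work after~\cite{BM26} that we know is Mutlu's~\cite{Mut26}, which builds on Co\c{s}kun~\cite{Cos07}. It allows restriction along more general homomorphisms, but concerns functors with values in modules, and it inverts the mark morphism when group orders are units. Cnossen, Lenz and Linskens~\cite{CLL25} construct free parametrized semiadditive $\infty$-categories, which is the analogue of~$\Alp$ in a broader setting. A comparison with~\cite{Bol98} under decategorification is announced in~\cite{BM26}; we have not seen it.

Section~\ref{sec:Phi} contains the biadjunction. Section~\ref{sec:mark} introduces the filtration by families of subgroups on which all later arguments rely. Sections~\ref{sec:split} and~\ref{sec:gluing} treat the split case and the general case, and Section~\ref{sec:examples} gives examples.

\section{Recollections and preparations}\label{sec:basics}

\subsection{The two mackeyfications}

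\begin{Conv}
As in \cite[Convention~2.25]{BM26}, $\GG$ is one of $\gpd$, $\gpdf$ or $\gpdf_{/\Gamma}$ for a finite group~$\Gamma$. A \emph{group} is a one-object groupoid in~$\GG$. A \emph{local equivalence} is a functor that is bijective on every automorphism group.

A \emph{restriction 2-functor} is a contravariant 2-functor from $\GG$ to additive categories which sends finite coproducts to products. A \emph{conjugation 2-functor} is the same, except that it is only defined on local equivalences and the 2-cells between them. A \emph{Mackey 2-functor} is a restriction 2-functor in which $i^*$ has a two-sided adjoint $i_*$ for every faithful~$i$, subject to base change along isocomma squares. The units and counits $\leta,\leps,\reta,\reps$ are rectified as in \cite[Theorem~3.4.3]{BD20}; in particular $\reps\circ\leta=\id$.

Morphisms are pseudo-natural transformations~$s$, and 2-cells are modifications. In $\MACK$ one requires the mate $\theta_i\colon s\,i_*\Rightarrow i_*\,s$ to be invertible for every faithful~$i$. We omit forgetful functors from the notation. Following~\cite{BM26}, we treat pseudo-functors as strict.
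\end{Conv}

\begin{Def}
A faithful functor is \emph{proper} if it is full on no connected component of its source. The source of any faithful $p\colon L\into K$ decomposes as $L^{\approx}\sqcup L^{\not\approx}$, where $p$ is a local equivalence on the first part and proper on the second.
\end{Def}

\begin{Rec}\label{Rec:leq}
Local equivalences are stable under pullback, and the pullback of a proper functor along a local equivalence is proper \cite[Lemmas~2.21 and~3.13]{BM26}. In any conjugation 2-functor, restriction along a local equivalence~$i$ has a two-sided adjoint, given by direct sums, and the mate $\theta_i$ is invertible for every morphism \cite[Proposition~4.1 and Lemma~8.23]{BM26}.
\end{Rec}

\begin{Rec}\label{Rec:Alp}
Let $\cA\in\RES$. An object of $\Alp(G)$ is a pair $(K,x)$ with $K\into G$ faithful and $x\in\cA(K)$. A morphism $(K,x)\to(K',x')$ is a class $[P,f]$, where $K\xleftarrow{p_1}P\xrightarrow{p_2}K'$ is a span of faithful functors over~$G$ and $f\colon p_1^*x\to p_2^*x'$. The relations identify $(P,f)$ with $(P',f')$ whenever there is a local equivalence of spans $P\to P'$ along which $f$ has trace~$f'$. This trace is computed over each component of~$P'$, by summing over the components of $P$ above it. Composition uses isocommas, and sums are disjoint unions \cite[Construction~5.1]{BM26}.

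Induction composes the structure morphism. It makes $\Alp$ a Mackey 2-functor, and $\eta(x)=(G,x)$ defines $\eta\colon\cA\to\Alp$ in~$\RES$. For $\cM\in\MACK$, precomposition with $\eta$ is an equivalence $\MACK(\Alp,\cM)\simeq\RES(\cA,\cM)$ \cite[Theorem~6.10]{BM26}. For a group~$G$, every object of $\Alp(G)$ is a finite sum of objects $\Ind_H^G\eta(x)$.
\end{Rec}

\begin{Rec}\label{Rec:Bup}
Let $\cB\in\CONJ$. An object $x$ of $\Bup(G)$ has a \emph{level} $x_K\in\cB(K)$ for every $u\colon K\to G$ in~$\GG$, and an isomorphism $x_s\colon x_K\isoto s^*x_{K'}$ for every local equivalence $s\colon K\to K'$ over~$G$. These are compatible with sums, composition and 2-cells. Morphisms are compatible families $(f_K)$ \cite[Construction~7.1]{BM26}. Evaluation at the level $\id_G$ defines $\eps\colon\Bup\to\cB$ in~$\CONJ$, and $x_K=\eps(u^*x)$. Composition with $\eps$ is a pseudo-natural equivalence
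\begin{equation}\label{eq:BM-UP}
\RES(\cA,\Bup)\simeq\CONJ(\cA,\cB).
\end{equation}
Its inverse is $t\mapsto\tilde t$, where $\tilde t(x)_K=t(u^*x)$ \cite[Theorem~7.17]{BM26}.

The 2-functor $(-)^\oplus$ takes values in $\MACK$ \cite[Theorem~8.24]{BM26}. For faithful $j\colon G'\into G$, the object $\eps(j_*x)$ is obtained by pushing forward the level of $x$ at~$G'^{\approx}$ \cite[Construction~8.6]{BM26}. Hence
\begin{equation}\label{eq:eps-kills}
\eps\circ j_*=0\qquad\text{if $j$ is proper.}
\end{equation}
The mark transformation $\mu_\cA\colon\Alp\to\Aup$ is the morphism in $\MACK$ characterized by $\eps\circ\mu_\cA\circ\eta\cong\Id_\cA$ \cite[Section~9]{BM26}. Thus $(\mu_\cA\eta(x))_K\cong u^*x$.
\end{Rec}

\subsection{Traces and norms}

\begin{Rec}\label{Rec:Hom}
Let $\cM\in\MACK$, let $G$ be a group and let $X,Y\in\cM(G)$. For $H\le G$ put
\[
E(H)=\Hom_{\cM(H)}(\Res^G_HX,\Res^G_HY).
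\]
By \cite[Theorem~1.2 and Section~3]{BD24}, $E$ is an ordinary Mackey functor for~$G$. Its restrictions are induced by those of~$\cM$, and its transfers are the traces $\tr_K^H(f)=\leps\circ\Ind_K^H(f)\circ\reta$. Conjugation by $g\in G$ is given by $c_g^*({}^gf)=\gamma_g^*\circ f\circ(\gamma_g^*)^{-1}$. Here $c_g\colon H\isoto{}^gH$ is conjugation, and $\gamma_g$ is the 2-cell given by~$g$ that makes $c_g$ a morphism over~$G$. Restriction and conjugation preserve composition, and make sense for every restriction 2-functor. Naturality of $\reta$ and $\leps$ gives the Frobenius formula
\begin{equation}\label{eq:Frob}
a\circ\tr_H^G(f)\circ b=\tr_H^G\big(\res_H(a)\circ f\circ\res_H(b)\big).
\end{equation}
\end{Rec}

\begin{Rem}\label{Rem:Higman}
A trace $\tr_H^G(f)$ factors through $\Ind_H^G\Res^G_HX$. Conversely, by the triangle identities, the identity of $\Ind_H^GZ$ is the trace of the composite
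\[
\Res^G_H\Ind_H^GZ\xrightarrow{\ \reps\ }Z\xrightarrow{\ \leta\ }\Res^G_H\Ind_H^GZ .
\]
So, by~\eqref{eq:Frob}, $\tr_H^GE(H)$ consists of the morphisms $X\to Y$ that factor through an object induced from~$H$.
\end{Rem}

\begin{Not}
For a module $A$ over a finite group~$W$, we write $\Nm=\Nm_W\colon A_W\to A^W$ for the norm $a\mapsto\sum_w{}^wa$. Its kernel $\hat H^{-1}(W;A)$ and its cokernel $\hat H^0(W;A)$ are killed by~$|W|$. An additive functor is \emph{dense} if every object of its target is a retract of an object in its image. So it is an equivalence up to retracts if and only if it is fully faithful and dense.
\end{Not}

\section{Construction and biadjunction for $\Phi$}\label{sec:Phi}

In this section all three choices of $\GG$ are allowed.

\begin{Cons}\label{Cons:Phi}
Let $\cM\in\MACK$ and $G\in\GG$. An object of $\cM(G)$ is \emph{properly induced} if it is isomorphic to $i_*Z$ for some proper $i\colon H\into G$. Such objects are closed under finite sums. Let $\Phi\cM(G)$ be the quotient of $\cM(G)$ by the ideal of morphisms that factor through one of them.

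By base change and Recollection~\ref{Rec:leq}, restriction along a local equivalence preserves properly induced objects. It therefore descends to the quotients, as do the natural transformations given by 2-cells. The ideal for $G_1\sqcup G_2$ is the product of the ideals for $G_1$ and~$G_2$. Hence $\Phi\cM$ is a conjugation 2-functor, and the quotient functors form a morphism $\pi\colon\cM\to\Phi\cM$ in~$\CONJ$. Morphisms in $\MACK$ preserve properly induced objects, so we obtain a 2-functor $\Phi\colon\MACK\to\CONJ$.

Each component of $\pi$ is full and is the identity on objects. Consequently, precomposition with $\pi$ identifies $\CONJ(\Phi\cM,\cB)$ with the full subcategory of $\CONJ(\cM,\cB)$ on the morphisms that kill all properly induced objects.
\end{Cons}

\begin{Prop}\label{Prop:key}
Let $\cM\in\MACK$, let $\cB\in\CONJ$ and let $t\colon\cM\to\cB$ be a morphism in~$\CONJ$. Then $\tilde t\colon\cM\to\Bup$ preserves induction if and only if $t$ kills all properly induced objects.
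\end{Prop}

\begin{proof}
If $\tilde t$ preserves induction and $i$ is proper, then $t\,i_*\cong\eps\,i_*\,\tilde t=0$ by~\eqref{eq:eps-kills}.

Conversely, suppose that $t$ kills properly induced objects. Write $\theta_p\colon\tilde t\,p_*\Rightarrow p_*\,\tilde t$ for the mates. We first show that $\eps\theta_p$ is invertible for every faithful $p\colon L\into K$. For a local equivalence this is Recollection~\ref{Rec:leq}. For proper~$p$, the source $\eps\,\tilde t\,p_*\cong t\,p_*$ and the target $\eps\,p_*\,\tilde t$ both vanish. In general, let $\iota$ be the inclusion of $L^\approx$ or of $L^{\not\approx}$ into~$L$. Mates compose, so
\[
\theta_{p\iota}=(p_*\theta_\iota)\circ(\theta_p\,\iota_*)
\]
under the identification $(p\iota)_*\cong p_*\iota_*$. Both $\theta_\iota$ and $\eps\theta_{p\iota}$ are invertible by the two cases already treated. Hence $\eps\theta_p$ is invertible on all objects $\iota_*Z$. By additivity, every object of $\cM(L)$ is a sum of two such objects.

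Now let $j\colon G'\into G$ be faithful, and let $u\colon K\to G$ be any level. Form the isocomma $L=G'\times_GK$, with projections $v\colon L\to G'$ and $p\colon L\into K$. The pseudo-naturality isomorphisms of $\tilde t$ are compatible with the 2-cell of this square. Taking mates, we find that $u^*\theta_j$ is identified with $\theta_p\,v^*$ by those isomorphisms and the base-change isomorphisms of $\cM$ and~$\Bup$. So the level $\eps\,u^*\theta_j$ of $\theta_j$ is invertible. A morphism in $\Bup(G)$ is invertible if all its levels are.
\end{proof}

\begin{Thm}\label{Thm:biadj}
There is an equivalence
\[
\MACK(\cM,\Bup)\simeq\CONJ(\Phi\cM,\cB),
\]
pseudo-natural in $\cM\in\MACK$ and $\cB\in\CONJ$. It sends $s$ to the morphism induced by~$\eps\circ s$.
\end{Thm}

\begin{proof}
The two sides are full subcategories of the two sides of~\eqref{eq:BM-UP}, for $\cA=\cM$. They correspond to each other by Construction~\ref{Cons:Phi} and Proposition~\ref{Prop:key}.
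\end{proof}

\begin{Def}
The \emph{mark transformation} of $\cM\in\MACK$ is the unit $\beta=\beta_\cM:=\tilde\pi\colon\cM\to(\Phi\cM)^\oplus$. Its level at $u\colon K\to G$ is the functor $\pi\circ u^*$. We write $\beta_G$ for its component at~$G$.
\end{Def}

\begin{Cor}\label{Cor:Phi-Alp}
For $\cA\in\RES$, the composite $\pi\eta\colon\cA\to\Phi(\Alp)$ is an equivalence in~$\CONJ$, and $\beta_{\Alp}\cong(\pi\eta)^\oplus\circ\mu_\cA$.
\end{Cor}

\begin{proof}
For every $\cB\in\CONJ$ we have equivalences
\[
\CONJ(\Phi(\Alp),\cB)\simeq\MACK(\Alp,\Bup)\simeq\RES(\cA,\Bup)\simeq\CONJ(\cA,\cB).
\]
Their composite sends $t$ to $\eps\circ\widetilde{t\pi}\circ\eta\cong t\circ\pi\eta$. So $\pi\eta$ is an equivalence by the Yoneda lemma. For $\cB=\Phi(\Alp)$, both $\beta_{\Alp}$ and $(\pi\eta)^\oplus\circ\mu_\cA$ are sent to $\pi\eta$ by the last two equivalences. Hence they are isomorphic.
\end{proof}

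\section{The mark transformation}\label{sec:mark}

\begin{Conv}
From now on $\GG$ is $\gpdf$ or $\gpdf_{/\Gamma}$, and $G$ is a group. When a subgroup $H\le G$ is understood, we write $W$ for $W_G(H)$.
\end{Conv}

\begin{Rem}\label{Rem:nonfaithful}
Passing from $\gpd$ to $\gpdf$ changes neither $\Alp(G)$ nor $\Phi\cM(G)$, and it replaces $\beta_G$ by its composite with the functor that forgets the non-faithful levels. So for $\GG=\gpd$ the results below describe this composite. Parts (a) and~(b) of Theorem~\ref{Thm:mark} then hold for $\beta_G$ itself as well.
\end{Rem}

\subsection{Levels and Weyl groups}

\begin{Cons}\label{Cons:Weyl}
Let $\cB\in\CONJ$ and $H\le G$. An object of $\cB(H)^W$ is an object $x\in\cB(H)$ with isomorphisms $x_g\colon x\isoto c_g^*x$, for $g\in N_G(H)$, such that
\[
x_{gg'}=c_{g'}^*(x_g)\circ x_{g'}\qquad\text{and}\qquad x_h=\gamma_h^*\quad\text{for }h\in H.
\]
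Given two such objects, $W$ acts on $\Hom_{\cB(H)}(x,y)$ by the rule $c_g^*({}^ga)=y_g\circ a\circ x_g^{-1}$. The morphisms of $\cB(H)^W$ are the invariant elements. For $x,y\in\Bup(G)$ and any $g\in G$, the same rule turns $a\colon x_H\to y_H$ into a morphism ${}^ga$ at level~${}^gH$.
\end{Cons}

The constant case of the next lemma is \cite[Corollary~10.12]{BM26}.

\begin{Lem}\label{Lem:product}
Evaluation at representatives of the conjugacy classes of subgroups is an equivalence $\Bup(G)\simeq\prod_{(H)}\cB(H)^{W_G(H)}$. In particular, a morphism $x\to y$ in $\Bup(G)$ amounts to a $G$-invariant family $(a_H\colon x_H\to y_H)_{H\le G}$.
\end{Lem}

\begin{proof}
By additivity we may keep only the connected levels. So $\Bup(G)$ is the pseudo-limit of $\cB$ over the 2-category of connected groupoids over~$G$ and equivalences between them. Each of its objects is equivalent to exactly one of the chosen subgroups, and we may restrict the pseudo-limit to these. By \cite[Example~2.34]{BM26}, the endomorphisms of $H$ over~$G$ are the pairs $(c_g,\gamma_g)$ with $g\in N_G(H)$, and the 2-cells are the $\gamma_h\colon c_g\Rightarrow c_{hg}$ with $h\in H$. Compatibility with composition and with 2-cells gives the two conditions of Construction~\ref{Cons:Weyl}.
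\end{proof}

\begin{Not}
Let $\cM\in\MACK$. We write $\br_H\colon\cM(G)\to\Phi\cM(H)^W$ for the level $H$ of~$\beta_G$. For $X,Y\in\cM(G)$ and $E$ as in Recollection~\ref{Rec:Hom}, Remark~\ref{Rem:Higman} gives
\[
\Hom_{\Phi\cM(H)}(\br_HX,\br_HY)=\bar E(H):=E(H)\Big/\sum_{L<H}\tr_L^HE(L).
\]
For $K\le H$ and $f\in E(H)$, we also write $\br_K(f)$ for the class of $\res_K(f)$ in $\bar E(K)$.
\end{Not}

\begin{Lem}\label{Lem:trace}
For $H,K\le G$ and $f\in E(H)$ we have
\[
\br_K\big(\tr_H^Gf\big)=\sum_{gH\in G/H,\ K^g\le H}{}^g\br_{K^g}(f).
\]
This vanishes unless $K$ is subconjugate to~$H$, and it equals $\Nm_W(\br_Hf)$ for $K=H$. If $\cM=\Bup$, the same formulas hold with the levels $f\mapsto f_K$ in place of~$\br_K$.
\end{Lem}

\begin{proof}
In the double coset formula for $\res_K\tr_H^G(f)$, the term of $KgH$ is a trace from $K\cap{}^gH$. It is killed by $\pi$ unless $K^g\le H$, in which case $KgH=gH$. For $\cM=\Bup$ use $\eps$ instead of~$\pi$. It kills proper traces by~\eqref{eq:eps-kills}, and it commutes with conjugation because it is a morphism in~$\CONJ$.
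\end{proof}

\subsection{Families of subgroups}

\begin{Def}
A \emph{family} is a set $\cF$ of subgroups of~$G$ closed under conjugation and taking subgroups. It defines an ideal $I_\cF$ of $\cM(G)$ by
\[
I_\cF(X,Y)=\sum_{L\in\cF}\tr_L^GE(L).
\]
This is zero for the empty family, and everything for the family of all subgroups. Families $\cF'\subset\cF$ are \emph{adjacent at~$H$} if $\cF\smallsetminus\cF'$ is the conjugacy class of~$H$. Any two nested families are joined by a chain of adjacent ones.
\end{Def}

\begin{Lem}\label{Lem:layer}
Let $\cF'\subset\cF$ be adjacent at~$H$.
\begin{enumerate}[\rm(a)]
\item The functor $\br_H$ kills $I_{\cF'}$. The trace $\tr_H^G$ induces a surjection $\tau$, and the composite
\[
\bar E(H)_W\overset{\tau}{\twoheadrightarrow}I_\cF(X,Y)/I_{\cF'}(X,Y)\xrightarrow{\ \br_H\ }\bar E(H)^W
\]
is the norm.
\item If $\br_H(f)=0$, then $f\circ I_\cF$ and $I_\cF\circ f$ are contained in~$I_{\cF'}$.
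\end{enumerate}
\end{Lem}

\begin{proof}
Every proper subgroup of $H$ is in~$\cF'$, and no member of $\cF'$ contains a conjugate of~$H$. Moreover $\tr_{{}^gH}^G({}^gf)=\tr_H^G(f)$. So (a) follows from Lemma~\ref{Lem:trace}. In~(b), $\res_H(f)$ is a sum of traces from proper subgroups of~$H$. By~\eqref{eq:Frob} and transitivity, its composites with elements of $E(H)$ have traces in~$I_{\cF'}$. Since $I_\cF=\tr_H^GE(H)+I_{\cF'}$, this proves the claim.
\end{proof}

\subsection{General properties}

\begin{Thm}\label{Thm:mark}
Let $\cM$ be a Mackey 2-functor and $G$ a group.
\begin{enumerate}[\rm(a)]
\item The functor $\beta_G$ reflects isomorphisms.
\item Any composite of $\nu(G)+1$ morphisms killed by $\beta_G$ is zero.
\item The kernel and cokernel of $\Hom(X,Y)\to\Hom(\beta X,\beta Y)$ are killed by~$|G|$, for all $X,Y\in\cM(G)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) Let $f\colon X\to Y$ have all $\br_H(f)$ invertible. By induction on~$|G|$, we may assume that $\res_H(f)$ is invertible for every $H<G$. Since $\br_G(f)$ is invertible, there is $s\colon Y\to X$ with $\id_Y-fs=\sum_{H<G}\tr_H^G(e_H)$. By~\eqref{eq:Frob},
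\[
s+\sum_{H<G}\tr_H^G\big(\res_H(f)^{-1}\circ e_H\big)
\]
is a right inverse of~$f$. A left inverse is found in the same way.

(b) Fix a prime~$p$, and let $\cF_d$ be the family of subgroups whose order is not divisible by~$p^{d+1}$. Thus $\cF_{-1}$ is empty and $\cF_{\nu(G)}$ contains all subgroups. Let $\beta_G(f)=0$.

We claim that, if $p^d$ is the exact power of $p$ dividing~$|G|$, then $mf\in I_{\cF_{d-1}}$ for some $m$ prime to~$p$. Descend from $\cF_d$ to $\cF_{d-1}$ along a chain of adjacent families. At a step $\cF'\subset\cF$ adjacent at~$H$, the index of $H$ is prime to~$p$, and hence so is~$|W|$. Suppose that a multiple $f'$ of $f$ lies in~$I_\cF$. By Lemma~\ref{Lem:layer}(a), its class is $\tau(a)$ with $\Nm(a)=0$. Then $|W|\,a=0$, so $|W|\,f'\in I_{\cF'}$. This proves the claim.

Now let $d\ge0$ be arbitrary and let $e=\sum_{L\in\cF_d}\tr_L^G(e_L)$ be composable with~$f$. Then $fe=\sum_L\tr_L^G(\res_L(f)\circ e_L)$. Apply the claim to each group~$L$ and the morphism $\res_L(f)$, which is killed by~$\beta_L$. We find that a multiple of $fe$ by an integer prime to~$p$ lies in $I_{\cF_{d-1}}$. Starting from $\id\in I_{\cF_{\nu(G)}}$, it follows that a composite of $\nu(G)+1$ morphisms in the kernel is killed by an integer prime to~$p$. This holds for every~$p$, so the composite is zero.

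(c) We follow \cite{The88,Bol98}. Let $m$ be the M\"obius function of the lattice of subgroups. The element $u_H=\sum_{L\le H}|L|\,m(L,H)\,[H/L]$ of the Burnside ring of~$H$ acts on $E(H)$, with $[H/L]$ acting as $\tr_L^H\res_L$. Its number of $K$-fixed points is
\[
\sum_{h\in H}\ \sum_{K^h\le L\le H}m(L,H),
\]
which is $|H|$ for $K=H$ and zero otherwise. So $u_H$ restricts to zero on proper subgroups. It therefore kills proper traces and induces a map $\bar E(H)\to E(H)$. Moreover, $\br_K(u_Ha)$ is $|H|\,a$ for $K=H$ and is zero for $K<H$.

For an invariant family $a=(a_H)_{H\le G}$ put $\lambda(a)=\sum_{H\le G}\tr_H^G(u_Ha_H)$. Then
\[
\lambda(\beta f)=\sum_{L\le G}|L|\Big(\sum_{L\le H\le G}m(L,H)\Big)\tr_L^G\res_L(f)=|G|\,f.
\]
By Lemma~\ref{Lem:trace}, we also have $\br_K\lambda(a)=\sum_{g\in G}{}^ga_{K^g}=|G|\,a_K$.
\end{proof}

\section{Split Mackey 2-functors}\label{sec:split}

\subsection{Weakly projective objects}

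\begin{Def}
Let $\cB\in\CONJ$. An object $x\in\cB(H)^W$ is \emph{weakly projective} if $\id_x=\Nm_W(b)$ for some $b\in\End_{\cB(H)}(x)$. An object of $\Bup(G)$ is weakly projective if all its levels at subgroups are. Over a groupoid we impose this on each connected component. The resulting full subcategories are denoted by $\cB(H)^W_{\wpr}$ and $\Bup_{\wpr}(G)$.

An object $x\in\Bup(G)$ is \emph{concentrated at~$H$} if $x_K=0$ for every subgroup~$K$ not conjugate to~$H$. By Lemma~\ref{Lem:product}, such objects form a direct factor of $\Bup(G)$, equivalent to $\cB(H)^W$.
\end{Def}

Norms form an ideal in $\cB(H)^W$, since $a\circ\Nm(b)\circ a'=\Nm(aba')$ for invariant $a,a'$. Hence weakly projective objects are closed under finite sums and retracts.

\begin{Lem}\label{Lem:norm}
If $x\in\cB(H)^W$ is weakly projective, then for every $y\in\cB(H)^W$ the norm of the $W$-module $\Hom_{\cB(H)}(x,y)$ is bijective.
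\end{Lem}

\begin{proof}
Let $\id_x=\Nm(b)$. For invariant~$a$ we have $\Nm(ab)=a$. For arbitrary~$a$ we have, in the coinvariants, $[\Nm(a)\,b]=\sum_w[{}^wa\,b]=\sum_w[a\,{}^{w^{-1}}b]=[a]$. So $a\mapsto[ab]$ is inverse to the norm.
\end{proof}

\begin{Lem}\label{Lem:induced}
Let $H\le G$ and $y\in\Bup(H)$.
\begin{enumerate}[\rm(a)]
\item Let $x\in\Bup(G)$ be concentrated at~$H$, with $x_H\cong y_H$ in $\cB(H)$. Every endomorphism of $x$ which is a norm at level~$H$ factors through $\Ind_H^Gy$. In particular, if $x$ is weakly projective then it is a retract of $\Ind_H^Gy$.
\item If $y$ is concentrated at~$H$, then $\Ind_H^Gy$ is weakly projective.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The object $\Res^G_Hx$ is concentrated at~$H$. As $W_H(H)$ is trivial, it is a direct summand of~$y$, and any $b\in\End_{\cB(H)}(x_H)$ defines an endomorphism of it. By Lemma~\ref{Lem:trace}, $\tr_H^G(b)$ has level $\Nm(b)$ at~$H$, and this level determines it. Finally, $\tr_H^G(b)$ factors through $\Ind_H^G\Res^G_Hx$, which is a summand of $\Ind_H^Gy$.

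(b) By Remark~\ref{Rem:Higman}, the identity of $\Ind_H^Gy$ is $\tr_H^G(b)$ for some $b$ that factors through~$y$. So $b_K=0$ for $K<H$. By Lemma~\ref{Lem:trace}, this identity is a norm at level~$H$ and is zero at all subgroups not conjugate to~$H$.
\end{proof}

\begin{Prop}\label{Prop:wp}
The categories $\Bup_{\wpr}(G)$ form a Mackey sub-2-functor of~$\Bup$, which is 2-functorial in~$\cB$. The morphism $\eps$ induces an equivalence $\Phi(\Bup_{\wpr})\simeq\cB$.
\end{Prop}

\begin{proof}
By additivity it suffices to consider groups. Weak projectivity is clearly preserved by isomorphisms of groups and by morphisms in~$\CONJ$. A norm for $W$ is a norm for any subgroup $W'\le W$, since $\Nm_W(b)=\Nm_{W'}\big(\sum_{W'w}{}^wb\big)$. This gives stability under restriction.

By Lemma~\ref{Lem:induced}, the weakly projective objects of $\Bup(G)$ are exactly the retracts of sums $\bigoplus_H\Ind_H^Gy_H$, where $y_H\in\Bup(H)$ is concentrated at~$H$. This description is stable under induction, by transitivity. So $\Bup_{\wpr}$ is a Mackey sub-2-functor.

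The category $\Bup_{\wpr}(G)$ is the product of $\cB(G)$ and the subcategory of objects with $x_G=0$. Properly induced objects lie in the second factor by~\eqref{eq:eps-kills}. By Lemma~\ref{Lem:induced}(a), every object of that factor is a retract of an object properly induced in~$\Bup_{\wpr}$. So the Brauer quotient is the first factor.
\end{proof}

\subsection{Full faithfulness}

\begin{Prop}\label{Prop:object}
For $\cM\in\MACK$ and $X\in\cM(G)$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The object $\beta X$ is weakly projective.
\item The map $\Hom(X,Y)\to\Hom(\beta X,\beta Y)$ is bijective for all $Y\in\cM(G)$.
\item The map $\End(X)\to\End(\beta X)$ is surjective.
\end{enumerate}
\end{Prop}

\begin{proof}
Assume~(i). Choose a chain $\varnothing=\cF_0\subset\dots\subset\cF_r$ ending with the family of all subgroups, with $\cF_{i-1}\subset\cF_i$ adjacent at~$H_i$. Put $W_i=W_G(H_i)$. By Lemmas~\ref{Lem:product} and~\ref{Lem:layer}(a), $\beta$ sends $I_{\cF_i}(X,Y)$ into the subgroup $\prod_{j\le i}\bar E(H_j)^{W_j}$ of $\Hom(\beta X,\beta Y)$. On successive quotients it induces
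\[
\br_{H_i}\colon I_{\cF_i}(X,Y)/I_{\cF_{i-1}}(X,Y)\to\bar E(H_i)^{W_i}.
\]
The composite of this map with the surjection $\tau$ is the norm, which is bijective by Lemma~\ref{Lem:norm}. So the map is bijective, and (ii) follows.

Clearly (ii) implies~(iii). Assume~(iii) and fix $H\le G$. Choose $f\in\End(X)$ such that $\br_K(f)$ is the identity for $K$ conjugate to~$H$, and is zero otherwise. Let $\cF$ be the family of subgroups subconjugate to~$H$. Join it to the family of all subgroups by a chain of $n$ adjacent steps. Applying Lemma~\ref{Lem:layer}(b) at each step gives $f^n\in I_\cF$. By Lemma~\ref{Lem:layer}(a), $\id=\br_H(f^n)$ is a norm.
\end{proof}

\begin{Thm}\label{Thm:criterion}
For a Mackey 2-functor $\cM$ and a group~$G$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The functor $\beta_G$ is full.
\item The functor $\beta_G$ is fully faithful.
\item The functor $\beta_G$ takes values in $(\Phi\cM)^\oplus_{\wpr}(G)$.
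\item The functor $\beta_G$ induces an equivalence $\cM(G)^\natural\simeq(\Phi\cM)^\oplus_{\wpr}(G)^\natural$.
\end{enumerate}
Moreover, $\beta_G$ is an equivalence up to retracts if and only if every object of $(\Phi\cM)^\oplus(G)$ is weakly projective.
\end{Thm}

\begin{proof}
The equivalence of (i), (ii) and (iii) is Proposition~\ref{Prop:object}. Let $x\in(\Phi\cM)^\oplus(G)$ be weakly projective and concentrated at~$H$, and let $Z\in\cM(H)$ be the object underlying~$x_H$. By Lemma~\ref{Lem:induced}(a), $x$ is a retract of $\Ind_H^G\beta_H(Z)\cong\beta_G(\Ind_H^GZ)$. Hence every weakly projective object is a retract of an object in the image of~$\beta_G$. So (ii) and (iii) imply~(iv), and (iv) obviously implies~(ii).

If all objects are weakly projective, then (iii) holds and (iv) says that $\beta_G$ is an equivalence up to retracts. Conversely, if $\beta_G$ is such an equivalence, then every object is a retract of some~$\beta X$, which is weakly projective by~(iii).
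\end{proof}

For a right mackeyfication, the criterion can be read on $\cA$ itself, and prime indices suffice.

\begin{Thm}\label{Thm:prime}
Let $\cA\in\RES$. The functor $\mu_{\cA,G}$ is full if and only if, for all $L\lhd H\le G$ with $[H:L]$ prime and all $x\in\cA(H)$,
\begin{equation}\label{eq:norm-cond}
\id_{\Res^H_Lx}=\Nm_{H/L}(b)\qquad\text{for some }b\in\End_{\cA(L)}(\Res^H_Lx).
\end{equation}
\end{Thm}

\begin{proof}
By Corollary~\ref{Cor:Phi-Alp} and Theorem~\ref{Thm:criterion}, $\mu_{\cA,G}$ is full if and only if it takes weakly projective values. Every object of $\Alp(G)$ is a sum of objects $\Ind_H^G\eta(x)$, and $\eta(x)$ is a retract of $\Res^G_H\Ind_H^G\eta(x)$. By Proposition~\ref{Prop:wp}, fullness is therefore equivalent to the weak projectivity of $\mu_{\cA,H}\eta(x)$ for all $H\le G$ and $x\in\cA(H)$. The level of this object at $L$ is $\Res^H_Lx$. Replacing $H$ by $N_H(L)$, we see that fullness is equivalent to \eqref{eq:norm-cond} for \emph{all} pairs $L\lhd H\le G$.

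It remains to deduce this from the case of prime index. Suppose first that $H/L$ is a $p$-group, and argue by induction on its order. The case $H=L$ is trivial. Otherwise choose $L\le K\lhd H$ with $[H:K]=p$. There are endomorphisms $a$ of $\Res^H_Kx$ and $b$ of $\Res^H_Lx$ with $\Nm_{H/K}(a)=\id$ and $\Nm_{K/L}(b)=\id$. Since $\res_L(a)$ is $K$-invariant,
\[
\Nm_{H/L}\big(\res_L(a)\circ b\big)=\sum_{hK\in H/K}{}^h\big(\res_L(a)\circ\Nm_{K/L}(b)\big)=\res_L\big(\Nm_{H/K}(a)\big)=\id .
\]
In general, let $P/L$ be a Sylow subgroup of $H/L$ and write $\id=\Nm_{P/L}(b)$. Then $\Nm_{H/L}(b)=[H:P]\cdot\id$. These indices have greatest common divisor~$1$, so the identity is a norm.
\end{proof}

\subsection{Classification}

Recall that $\cM\in\MACK$ is \emph{split} if its values are idempotent-complete and $\beta_\cM$ is fully faithful at every group.

\begin{Thm}\label{Thm:classification}
The 2-functors $\Phi$ and $(-)^\oplus_{\wpr}$ are inverse biequivalences between the full 2-subcategory of $\MACK$ on the split Mackey 2-functors and the full 2-subcategory of $\CONJ$ on the idempotent-complete conjugation 2-functors.
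\end{Thm}

\begin{proof}
Let $\cB$ be idempotent-complete and put $\cP=\Bup_{\wpr}$. Idempotents in $\Bup(G)$ split levelwise, so $\cP$ is idempotent-complete. By Proposition~\ref{Prop:wp}, $\eps$ induces an equivalence $\bar\eps\colon\Phi\cP\to\cB$. The composite $\bar\eps^{\,\oplus}\circ\beta_\cP$ is isomorphic to the inclusion $\cP\subseteq\Bup$, because both correspond to $\eps|_\cP$ under~\eqref{eq:BM-UP}. So $\cP$ is split.

Let $\cM$ be split. By Theorem~\ref{Thm:criterion}, $\beta_G\colon\cM(G)\to(\Phi\cM)^\oplus_{\wpr}(G)$ is fully faithful and dense. Its source is idempotent-complete, so it is an equivalence. The direct factor $\Phi\cM(G)$ of its target is then idempotent-complete too. By additivity, both statements extend from groups to groupoids, so $\beta_\cM$ is an equivalence $\cM\simeq(\Phi\cM)^\oplus_{\wpr}$ in~$\MACK$.

The equivalences $\bar\eps$ and $\beta_\cM$ are pseudo-natural, being obtained from the counit and the unit of Theorem~\ref{Thm:biadj}.
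\end{proof}

\begin{Cor}\label{Cor:rational}
Let $R=\bbQ$, or let $R=\bbZ[1/|\Gamma|]$ if $\GG=\gpdf_{/\Gamma}$. Then $\Phi$ and $(-)^\oplus$ are inverse biequivalences between idempotent-complete $R$-linear Mackey 2-functors and idempotent-complete $R$-linear conjugation 2-functors.
\end{Cor}

\begin{proof}
Both constructions preserve $R$-linearity. Every equivariant object is weakly projective, since $\id=\Nm(|W|^{-1}\id)$. Apply Theorems~\ref{Thm:criterion} and~\ref{Thm:classification}.
\end{proof}

The following is the categorical counterpart of the splitting criteria in \cite{Bol98,Mut26}.

\begin{Cor}[Canonical induction]\label{Cor:canonical}
Let $\cM$ be a split Mackey 2-functor. Let $\cA$ be an idempotent-complete restriction 2-functor with $\Aup=\Aup_{\wpr}$. Let $\iota\colon\cA\to\cM$ be a morphism in~$\RES$, and let $b\colon\Alp^\natural\to\cM$ be the induced morphism in~$\MACK$.

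For every $q\colon\cM\to\cA$ in~$\CONJ$ there is a morphism $a\colon\cM\to\Alp^\natural$ in~$\RES$, unique up to isomorphism, with $\eps\mu_\cA a\cong q$. It satisfies $ba\cong\Id_\cM$ if and only if $\pi\iota q\cong\pi$ as morphisms $\cM\to\Phi\cM$.
\end{Cor}

\begin{proof}
By Theorem~\ref{Thm:criterion}, $\mu_\cA$ extends to an equivalence $\Alp^\natural\simeq\Aup$. So the first claim follows from~\eqref{eq:BM-UP}.

On $\Alp$, the morphisms $\pi b$ and $\pi\iota\eps\mu_\cA$ both kill properly induced objects, and both become $\pi\iota$ after precomposition with~$\eta$. By Corollary~\ref{Cor:Phi-Alp} they are isomorphic, and this extends to~$\Alp^\natural$. Hence $\pi ba\cong\pi\iota q$. Since $\beta_\cM$ is fully faithful, $ba\cong\Id$ if and only if $\beta_\cM ba\cong\beta_\cM$. By~\eqref{eq:BM-UP}, this holds if and only if $\pi ba\cong\pi$.
\end{proof}

\section{Gluing and Grothendieck groups}\label{sec:gluing}

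In this section $\cM$ is an arbitrary Mackey 2-functor and $\cB=\Phi\cM$.

\subsection{The Tate square}

\begin{Cons}
Let $\cB(H)^{tW}$ be the quotient of $\cB(H)^W$ by the ideal of norms. Its Hom groups are $\hat H^0(W;\Hom_{\cB(H)}(x,y))$. For $\cF'\subset\cF$ adjacent at~$H$, Lemma~\ref{Lem:layer}(a) gives a commutative square
\[
\xymatrix{
\cM(G)/I_{\cF'}\ar[r]^-{\br_H}\ar[d]&\cB(H)^W\ar[d]\\
\cM(G)/I_{\cF}\ar[r]^-{\br_H}&\cB(H)^{tW}.
}
\]
Let $\cT$ be the 2-pullback of its bottom and right arrows. The objects of $\cT$ are the triples $(X,d,\phi)$ with $X\in\cM(G)/I_\cF$, with $d\in\cB(H)^W$, and with $\phi\colon\br_HX\isoto d$ in $\cB(H)^{tW}$. Its morphisms are the pairs compatible with~$\phi$. The square defines a functor
\[
\Theta\colon\cM(G)/I_{\cF'}\to\cT,\qquad X\mapsto(X,\br_HX,\id).
\]
\end{Cons}

\begin{Thm}\label{Thm:gluing}
The functor $\Theta$ is full and dense. Its kernel has square zero, and on $\Hom(X,Y)$ it is a quotient of $\hat H^{-1}(W;\bar E(H))$. Consequently $\Theta^\natural$ is bijective on isomorphism classes of objects, and it is an equivalence if all these groups $\hat H^{-1}$ vanish.
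\end{Thm}

\begin{proof}
A morphism $\Theta X\to\Theta Y$ is represented by $f\colon X\to Y$ and $a\in\bar E(H)^W$ such that $a-\br_H(f)$ is a norm. By Lemma~\ref{Lem:layer}(a), we can add an element of $I_\cF$ to $f$ so that $\br_H(f)=a$. So $\Theta$ is full. Its kernel is $(I_\cF\cap\ker\br_H)/I_{\cF'}$. This equals $\tau(\ker\Nm)$ by Lemma~\ref{Lem:layer}(a), and it has square zero by Lemma~\ref{Lem:layer}(b).

Let $(X,d,\phi)\in\cT$. Lift $\phi$ and $\phi^{-1}$ to morphisms $u\colon\br_HX\to d$ and $v\colon d\to\br_HX$ in $\cB(H)^W$. Then $\id_d-uv$ is a norm. Let $Z\in\cM(H)$ be the object underlying~$d$, and put $S=\Ind_H^GZ$. By Lemma~\ref{Lem:induced}(a) with $y=\beta_H(Z)$, we can write $\id_d-uv=u'v'$ with $v'\colon d\to\br_HS$ and $u'\colon\br_HS\to d$. Since $\id_S\in I_\cF$, the object $\br_HS$ is zero in $\cB(H)^{tW}$. Hence the inclusion of $X$ together with $\binom{v}{v'}$, and the projection to~$X$ together with $(u\ \ u')$, define morphisms
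\[
(X,d,\phi)\longrightarrow\Theta(X\oplus S)\longrightarrow(X,d,\phi).
\]
Their composite is the identity, so $\Theta$ is dense.

The functor $\Theta^\natural$ is still full, with square-zero kernel. Idempotents and isomorphisms lift modulo a square-zero ideal, which gives the last assertion.
\end{proof}

Descending a chain of adjacent families, from all subgroups to the empty family, Theorem~\ref{Thm:gluing} passes from the zero category to $\cM(G)$ in one step per conjugacy class.

\subsection{The Grothendieck group of $\Alp$}

For a family~$\cF$, let $\cS_\cF\subseteq\cM(G)$ be the full subcategory of finite sums of objects induced from members of~$\cF$. By Remark~\ref{Rem:Higman}, $I_\cF$ is the ideal of morphisms that factor through~$\cS_\cF$.

\begin{Prop}\label{Prop:stratum}
If $\cF'\subset\cF$ are adjacent at~$H$, then $\br_H\colon\cS_\cF/I_{\cF'}\to\cB(H)^W_{\wpr}$ is an equivalence up to retracts.
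\end{Prop}

\begin{proof}
For $X\in\cS_\cF$ we have $\id_X\in I_\cF$. So $\Hom(X,Y)=I_\cF(X,Y)$, and $\br_HX$ is weakly projective by Lemma~\ref{Lem:layer}(a). The same lemma and Lemma~\ref{Lem:norm} then give full faithfulness. Density follows from Lemma~\ref{Lem:induced}(a), as in the proof of Theorem~\ref{Thm:criterion}.
\end{proof}

We write $K_0$ for the Grothendieck group with respect to direct sums. The next lemma is an elementary form of the splitting of a localization sequence in $K$-theory.

\begin{Lem}\label{Lem:K0}
Let $\cC$ be an essentially small additive category, let $\cS\subseteq\cC$ be a full additive subcategory, and let $q\colon\cC\to\cC/\cS$ be the additive quotient. Let $\cE\subseteq\cC$ be an additive subcategory, not necessarily full, such that $q|_\cE$ is an equivalence. Suppose that every object of $\cC$ is isomorphic to the sum of an object of~$\cS$ and an object of~$\cE$. Then
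\[
K_0(\cS^\natural)\oplus K_0(\cE^\natural)\isoto K_0(\cC^\natural).
\]
\end{Lem}

\begin{proof}
The map induced by $q$ kills $K_0(\cS^\natural)$ and is bijective on $K_0(\cE^\natural)$. So it suffices to show that the displayed map is surjective and that it is injective on $K_0(\cS^\natural)$.

Let $X\in\cC^\natural$. Choose $Y\in\cE^\natural$ with $qX\cong qY$, and lift inverse isomorphisms to $u\colon X\to Y$ and $v\colon Y\to X$. Then $\id_X-vu=v'u'$ for some $u'\colon X\to S$ and $v'\colon S\to X$ with $S\in\cS$. So $\binom{u}{u'}\colon X\to Y\oplus S$ is a split monomorphism. Its complement $S'$ satisfies $qS'=0$, and hence lies in~$\cS^\natural$. Thus $[X]=[Y]+[S]-[S']$, which proves surjectivity.

Let $S,S'\in\cS^\natural$ have the same class in $K_0(\cC^\natural)$. There is an isomorphism $\phi\colon S\oplus Z\isoto S'\oplus Z$, and we may enlarge $Z$ so that it lies in~$\cC$. Moving a summand in $\cS$ from $Z$ to $S$ and~$S'$, we may assume that $Z\in\cE$. The entry $\phi_{ZZ}$ is invertible in $\cC/\cS$. After composing $\phi$ with an automorphism of $Z$ in~$\cE$, we have $\phi_{ZZ}=\id+ba$, for some $a\colon Z\to T$ and $b\colon T\to Z$ with $T\in\cS$.

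Consider $\phi\oplus\id_T$. Precompose it with the elementary automorphism whose off-diagonal entry is~$a$, and postcompose it with the one whose off-diagonal entry is~$-b$. We get an isomorphism $S\oplus T\oplus Z\isoto S'\oplus T\oplus Z$ whose entry $Z\to Z$ is $(\id+ba)-ba=\id$. Gaussian elimination now yields $S\oplus T\cong S'\oplus T$. So $[S]=[S']$ in $K_0(\cS^\natural)$.
\end{proof}

\begin{Thm}\label{Thm:K0}
Let $\cA\in\RES$ have essentially small values. For every group~$G$,
\[
K_0\big(\Alp(G)^\natural\big)\cong\bigoplus_{(H)}K_0\Big(\big(\cA(H)^{W_G(H)}_{\wpr}\big)^\natural\Big).
\]
\end{Thm}

\begin{proof}
Take $\cM=\Alp$, so that $\cB\simeq\cA$ by Corollary~\ref{Cor:Phi-Alp}. We use the description in Recollection~\ref{Rec:Alp}. A connected groupoid faithfully mapped to~$G$ has a \emph{type}, namely the conjugacy class of the image of an automorphism group. Up to isomorphism, $\cS_\cF$ consists of the pairs $(K,x)$ such that all components of $K$ have type in~$\cF$.

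For a representative $(P,f)$ of a morphism, let $(P_{(L)},f_{(L)})$ be its restriction to the components of type~$(L)$. Local equivalences over~$G$ preserve types, and traces are computed componentwise. So $[P,f]\mapsto[P_{(L)},f_{(L)}]$ is well defined. These operators are orthogonal idempotents whose sum is the identity. Hence every Hom group of $\Alp(G)$ is graded by types.

Let $\cF'\subset\cF$ be adjacent at~$H$. Let $\cE$ consist of the objects $(K,x)$ with all components of type~$(H)$, and of the morphisms of type $(H)$ between them. Both legs of a span of type $(H)$ between such objects are local equivalences. Local equivalences are stable under pullback, so $\cE$ is closed under composition. It contains the identities and the structure maps of direct sums. Thus $\cE$ is an additive subcategory of~$\cS_\cF$. Splitting $K$ by types shows that every object of $\cS_\cF$ is the sum of an object of $\cE$ and an object of~$\cS_{\cF'}$.

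Between two objects of~$\cE$, every type other than $(H)$ that occurs is subconjugate to~$H$, and so lies in~$\cF'$. A morphism $[P,f]$ of such a type factors through $(P,p_1^*x)\in\cS_{\cF'}$. Conversely, a morphism that factors through an object $(K',x')$ with types in~$\cF'$ is represented by a span whose apex maps faithfully to~$K'$. It therefore has no part of type~$(H)$. It follows that $\cE\to\cS_\cF/I_{\cF'}$ is an equivalence.

Lemma~\ref{Lem:K0} and Proposition~\ref{Prop:stratum} now give
\[
K_0(\cS_\cF^\natural)\cong K_0(\cS_{\cF'}^\natural)\oplus K_0\big((\cA(H)^W_{\wpr})^\natural\big).
\]
We conclude by induction along a chain of adjacent families.
\end{proof}

\section{Examples}\label{sec:examples}

Throughout, $\kk$ is a nonzero commutative ring. We write $\proj(R)$ for the category of finitely generated projective modules over a ring~$R$.

\subsection{Constant coefficients}

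Let $\cA$ be constant, with value the finitely generated free $\kk$-modules. By \cite[Theorem~10.5, Corollary~10.12 and Theorem~10.15]{BM26}, $\Alp(G)$ is the $\kk$-linear Burnside category $\Omega_\kk(G)$. The category $\cA(H)^W$ consists of the $\kk W$-modules that are finitely generated and free over~$\kk$, and $\br_H$ sends a $G$-set $X$ to the permutation module on~$X^H$.

In~\eqref{eq:norm-cond} the norm is multiplication by the prime $[H:L]$. So $\mu_{\cA,G}$ is full if and only if $|G|$ is invertible in~$\kk$, and in that case it is an equivalence up to retracts. For $\kk=\bbZ$ it is not full unless $G=1$. However, each $\bar E(H)$ is then a permutation module, so $\hat H^{-1}(W;\bar E(H))=0$. Thus all the functors $\Theta^\natural$ of Theorem~\ref{Thm:gluing} are equivalences for the integral Burnside category.

\begin{Cor}
The Grothendieck group of finitely generated projective Mackey functors for~$G$ over~$\kk$ is isomorphic to $\bigoplus_{(H)}K_0(\kk W_G(H))$.
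\end{Cor}

\begin{proof}
Mackey functors are the linear functors on the self-dual category $\Omega_\kk(G)$. By the Yoneda lemma, the finitely generated projective ones form $\Omega_\kk(G)^\natural$. By Higman's criterion, $(\cA(H)^W_{\wpr})^\natural\simeq\proj(\kk W)$. Apply Theorem~\ref{Thm:K0}.
\end{proof}

\begin{Exa}\label{Exa:sharp}
The bounds of Theorem~\ref{Thm:mark} cannot be lowered in general. Let $\kk=\mathbb{F}_p$ and $G=(C_p)^n$, so that $\nu(G)=n$. Let $M_1,\dots,M_n$ be the coordinate hyperplanes. The endomorphism ring of the $G$-set $G/G$ is the Burnside algebra. Each $[G/M_i]$ has $0$ or $p$ fixed points under every subgroup, so it lies in the kernel of~$\mu$. But the product of these $n$ elements is $[G/1]\ne0$.

For $\kk=\bbZ$ and any~$G$, the idempotent of $\mu(G/G)$ supported at the trivial subgroup is the mark of $|G|^{-1}[G/1]$. Its class in the cokernel has order exactly~$|G|$.
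\end{Exa}

\subsection{Representations}

\begin{Exa}\label{Exa:proj}
Let $\cA(G)=\proj(\kk G)$, on $\gpdf$. An object of $\cA(H)^W$ is a $\kk N_G(H)$-module that is finitely generated and projective over~$\kk H$. By Higman's criterion, it is weakly projective if and only if it is projective over $\kk N_G(H)$. The same criterion shows that \eqref{eq:norm-cond} always holds: if $\id=\tr_1^H(c)$, take $b=\tr_1^L(c)$. So the mark transformation is fully faithful over every ring~$\kk$, and
\[
\Alp(G)^\natural\simeq\prod_{(H)}\proj\big(\kk N_G(H)\big).
\]
If $|G|$ is not invertible in~$\kk$, the trivial module at level $H=1$ is not weakly projective, and $\mu_{\cA,G}$ is not dense. The two conditions in Theorem~\ref{Thm:C} are therefore different.
\end{Exa}

\begin{Exa}\label{Exa:Galois}
Let $\Gamma$ act faithfully on a field~$F$, and let $\GG=\gpdf_{/\Gamma}$. Let $\cA(H)$ be the category of finite-dimensional $F$-vector spaces with a semilinear action of~$H$. For $N=N_\Gamma(H)$, the category $\cA(H)^{N/H}$ consists of the semilinear representations of~$N$. The Galois extension $F^H/F^N$ has an element of trace one, and multiplication by it is an endomorphism in $\cA(H)$ whose norm is the identity. So every object is weakly projective. By Theorem~\ref{Thm:criterion} and Galois descent,
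\[
\Alp(\Gamma)^\natural\simeq\Aup(\Gamma)\simeq\prod_{(H)}\proj\big(F^{N_\Gamma(H)}\big).
\]
This holds even when the characteristic of $F$ divides~$|\Gamma|$.
\end{Exa}

\end{document}
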